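\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\bc}{\mathbb C}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bq}{\mathbb Q}
\newcommand{\bff}{\mathbb F}
\newcommand{\aaa}{\mathbb A}
\newcommand{\ddd}{\mathbb D}
\newcommand{\eee}{\mathbb E}
\newcommand{\SSS}{\mathfrak S}
\newcommand{\AAA}{\mathfrak A}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{Classification of Picard lattices of K3 surfaces\\
with Abelian symplectic automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nikulin classified the main parts of negative definite Picard lattices of
K\"ahlerian K3 surfaces whose symplectic automorphism group is large enough.
We classify them, up to isomorphism, for all Abelian groups. This covers the
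remaining groups $(C_2)^2$, $C_3$, $C_2$ and $C_1$, with any number of rational
curves, and so removes the restriction on the group from Nikulin's theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a K\"ahlerian K3 surface $X$ whose Picard lattice $S_X$ is negative
definite. Its symplectic automorphisms form a finite group $G$, and its
non-singular rational curves form a Dynkin diagram $P$. Following Nikulin
\cite{Nik4}, we call the smallest primitive sublattice $S\subset S_X$ containing
$P$ and the coinvariant lattice $S_G$ the {\it main part} of $S_X$.

For empty $P$, the main parts are known from \cite{Nik2}, \cite{Muk}, \cite{Xiao},
\cite{Hash}. For non-empty $P$, Nikulin \cite{Nik4} classified them when
$|G|\ge 8$, using Niemeier lattices and computer calculations. Later he treated
the dihedral group $D_6$ in \cite{Nik5}, the cyclic group $C_4$ in \cite{Nik6} and
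the group $(C_2)^2$ in \cite{Nik7}. The published version of the last paper is
restricted to at most five orbits of curves, out of a possible seven. The groups
$C_3$, $C_2$ and $C_1$ are left open there, and we know of no later treatment of
them.

Here we classify the main parts for all Abelian groups $G$, which includes all the
open cases. The invariant of $S$ is a triple $(R,H,H_0)$. It consists of the Dynkin
diagram $R$ of the curves on the minimal resolution of $X/G$, the group $H$ of
divisibility relations between these curves, and the subgroup $H_0\subset H$ which
defines the covering. We show that the triple and the lattice determine each other,
and we describe all triples which occur. Then we decide for which triples the
covering group is the full symplectic automorphism group. In the language of
\cite{Nik4}, this means finding the lines marked by $o$. The answer is given by two
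short lists, of 22 and 9 configurations. The main result is Theorem \ref{th:main}.

For $G=C_3$ there are exactly 159 main parts with at least one curve, and we give
their table and their genera. For the other groups the classification is a
parametrization by explicit combinatorial data; we do not print or count the
resulting lists, which are much longer for $C_1$ and $C_2$. No computer is used.

The closest earlier work, besides Nikulin's, is the following. Shimada \cite{Sh}
found by computer all Dynkin diagrams which occur on K3 surfaces. Garbagnati,
Penegini and Perego \cite{GPP} counted them (there are 5836) and studied the
coverings branched in them, by a method which goes back to \cite{Nik1},
\cite{Nik2} and \cite{Xiao}. Our preparatory Theorem \ref{th:codes} combines this
method with the lattice criterion used by Shimada, and puts the result in closed
form. The comparison of the cohomology of $X$ and $X/G$ for $|G|=2,3$ comes from
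\cite{Mor}, \cite{vGS}, \cite{GP1}. Several configurations of curves were known to
force a symplectic automorphism: $16\aaa_1$ \cite{Nik1}, $2\eee_8$ \cite{Mor},
$9\aaa_2$ \cite{Gar}, and $3\eee_6$ with a divisibility relation \cite{GP2}.
Degtyarev \cite{Deg} found all such symmetries for irreducible plane sextics, where
$H$ has no $2$-torsion. The entries of our List 1 with $|H|$ odd appear in his
theorem.

In Section \ref{sec:remind}, we fix notation and recall the facts which we need.

In Sections \ref{sec:codes} and \ref{sec:degen}, we classify degenerations, first
for the trivial group and then for all Abelian groups.

In Section \ref{sec:pic}, we select the main parts among them.

In Section \ref{sec:c3}, we work out the case of $C_3$. The tables are collected in
Section \ref{sec:tables}.

\section{Main parts and degenerations. A reminder}\label{sec:remind}

{\it From now on we change the sign of the intersection form.} Thus
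$L=H^2(X,\bz)$ has signature $(19,3)$, roots have square $2$, and ``definite''
means positive definite. For a lattice $S$, we write $A_S=S^*/S$ for the
discriminant group, $q_S$ for the discriminant form, and $S(a)$ for $S$ with the
form multiplied by $a$. By $[\ ]_{pr}$ we denote the primitive closure in $L$. A
Dynkin diagram and its root lattice are denoted by the same letter, and $+$ is the
disjoint union. A subdiagram is any subset of vertices with all edges between them.

Let $S\subset L$ be a primitive definite sublattice and $P$ a basis of its root
system. Put
$$
G(S)=\{g\in O(S)\mid g(P)=P,\ g \text{ acts trivially on } A_S\}.
$$
We extend $g\in G(S)$ to $L$ by the identity on $S^\perp$. By surjectivity of the
period map and the Torelli theorem, $S$ is the Picard lattice of a K3 surface $X$,
the set $P$ is the set of its curves, and $G(S)$ is its full symplectic automorphism
group; see \cite[Remark 1.14.7]{Nik3} and \cite[Section 3]{Nik4}.

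For a subgroup $G_1\subset G(S)$, the coinvariant lattice is
$S_{G_1}=(L^{G_1})^\perp\subset S$. We need the following ranks (\cite{Nik2},
\cite{Hash}):
\begin{equation}\label{ranks}
\begin{array}{c|ccccccc}
G_1&C_2&C_3&C_5&C_7&(C_2)^2&C_4&\AAA_4\\ \hline
\rk S_{G_1}&8&12&16&18&12&14&16
\end{array}
\end{equation}
For $C_2$ the coinvariant lattice is $\Omega_2=\eee_8(2)$, see \cite{Mor}. For
$C_3$ it is the Coxeter--Todd lattice $\Omega_3$, with discriminant group
$(C_3)^6$, see \cite{GS}. The group $G_1$ is {\it closed} if $G_1=G(S_{G_1})$. Full
groups $G(S)$ are closed. By \cite{Hash}, an Abelian group is closed exactly when it
is one of
\begin{equation}\label{seven}
C_1,\quad C_2,\quad C_3,\quad C_4,\quad (C_2)^2,\quad (C_2)^3,\quad (C_2)^4 .
\end{equation}

A {\it degeneration} is a pair $(S,G_1)$, with $G_1\subset G(S)$ closed, such that
$S=[S_{G_1},P]_{pr}$. Isomorphisms of degenerations are isometries which respect $P$
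and the group. The number of orbits of $G_1$ on $P$ is the {\it codimension}. The
degeneration is {\it maximal} if $G_1=G(S)$. Since the Weyl group permutes the bases
$P$ transitively, {\it isomorphism classes of main parts are the same as isomorphism
classes of maximal degenerations.}

We record some simple facts. For any subgroup $G_2\subset G(S)$, the orbit sums on
$P$ are independent and orthogonal to $S_{G_2}$. Hence
\begin{equation}\label{orbits}
\rk S_{G_2}+|P/G_2|\le 19 .
\end{equation}
An involution in $G(S)$ never exchanges adjacent vertices $\alpha,\alpha'$, because
$(\alpha-\alpha')^2=6$ is not the square of a vector of $\eee_8(2)$. It never fixes
all vertices of a subdiagram $\ddd_4$, because its fixed points on $X$ are isolated
and the central curve would be fixed pointwise.

Let $\rho\in P\otimes\bq$ be the Weyl vector: $\rho\cdot\alpha=1$ for all
$\alpha\in P$. An isometry of $S$ preserves $P$ if and only if it fixes $\rho$.

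\begin{lemma}\label{lem:sub}
Let $P_1\subset P$ be a subdiagram. Then $G([P_1]_{pr})$ is the subgroup of all
elements of $G(S)$ which act trivially on $(P_1)^\perp_L$.
\end{lemma}

\begin{proof}
An element $g\in G([P_1]_{pr})$ acts on $L$ and is trivial on $S^\perp$. So it
preserves $S$ and is trivial on $A_S$. Its coinvariant space is spanned by the
vectors $\alpha-g\alpha$, $\alpha\in P_1$. They are orthogonal to $\rho$, so
$g\rho=\rho$. The opposite inclusion holds because $L$ is unimodular.
\end{proof}

\section{Classification of degenerations with the trivial group}\label{sec:codes}

Let $R$ be a Dynkin diagram of rank $r$. We call the elements of $A_R$ {\it words}.
The {\it weight} $\mu(x)$ of a word $x$ is the least square of a vector in the class
$x$. It is additive over the components of $R$. The class $j\in\bz/n$ of
$\aaa_{n-1}$ has weight $j(n-j)/n$. The non-zero classes $v,s,c$ of $\ddd_n$ have
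weights $1,n/4,n/4$, and those of $\eee_6$, $\eee_7$ have weights $4/3$, $3/2$. The
{\it support} of a set of words consists of the vertices which have a non-integral
coefficient in one of them.

A {\it code} is a subgroup $H\subset A_R$ whose non-zero words have even integral
weights $\ge4$. Equivalently, its preimage $M\subset R^*$ is an even lattice with the
same roots as $R$. The {\it coded diagram} $(R,H)$ is {\it admissible} if $M$ has a
primitive embedding in $L$. Thus admissible coded diagrams are the same as
degenerations with the trivial group. A subdiagram $R_1\subset R$ has the
{\it induced code}, formed by the words of $H$ with support in $R_1$. It is admissible
if $(R,H)$ is.

\medskip

{\bf Ordinary coded diagrams.} Take a group $H$ from Table 1, with its list of
characters. To each character $\chi:H\to\bz/n$ of order $n$ in the list we attach a
diagram $\aaa_{n-1}$, called an {\it atom with label $\chi$}. The labels embed $H$ in
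the discriminant group of the union of the atoms. This gives the {\it basic} coded
diagram of $H$. All its non-zero words have weight $4$.

Table 2 lists the non-zero homomorphisms $H\to A_\Delta$ for connected diagrams
$\Delta$. It shows the support of the image as a packet of labelled atoms. The packet
determines the homomorphism up to a symmetry of $\Delta$, and a word has the same
weight in $\Delta$ as in the packet. Now split the atoms of the basic diagram into
packets of Table 2, replace each packet by a corresponding $\Delta$, and add arbitrary
components on which the code is zero. We call the coded diagrams obtained in this way
{\it ordinary}. For a given $H$, their isomorphism classes correspond to these
distributions of labels, taken up to automorphisms of $H$.

\medskip

{\bf Kummer coded diagrams.} Let $C_n$, $n=2,3,4,6$, act linearly and symplectically
on a two-dimensional complex torus. The exceptional curves on the resolution of the
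quotient form a coded diagram $\mathcal K_n$, shown in Table 1. It depends only on
$n$, since the lattice of the torus is a free module over $\bz[e^{2\pi i/n}]$; see
\cite{Nik1}, \cite{Ber}.

\medskip

{\bf Numerical invariants.} Let $l$ be a prime. Put $k_l=\dim A_R/lA_R$, and let $h_l$
be the dimension of the image of $H$ in $A_R/lA_R$. In each component of $R$ with
determinant divisible by $l$, pass to a subdiagram by the rule
$$
\aaa_n\supset\aaa_{n-1},\quad \ddd_{2a+1}\supset\aaa_{2a},\quad
\ddd_{2a}\supset\aaa_{2a-2},\quad \eee_6\supset\ddd_5,\quad \eee_7\supset\eee_6 .
$$
This gives a subdiagram $R^{(l)}$ of rank $r-k_l$ whose determinant $d_l$ is prime to
$l$. Call a word $u$ of the $2$-part of $H$ {\it characteristic} if
$\rho-u\in 2H^\perp\subset A_R$, where $\rho$ is the Weyl vector of $R$. For such $u$,
let $\tilde u\in M$ be a representative orthogonal to $R^{(2)}$. Consider the condition

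\medskip\noindent
$(N_l)$\quad $r+k_l-2h_l\le22$. In the case of equality, we require in addition that
\begin{align*}
&(-1)^{(r-k_l)/2}d_l \text{ is a square modulo } l, &&\text{if $l$ is odd;}\\
&(d_2^2-1)/8\equiv \tilde u^2/2 \pmod 2, &&\text{if $l=2$ and a characteristic word $u$ exists.}
\end{align*}
The proof below shows that the choice of $u$ and $\tilde u$ does not matter.

\begin{theorem}\label{th:codes}
A coded diagram is admissible if and only if it is ordinary or Kummer, has rank
$r\le19$, and satisfies $(N_l)$ for all primes $l$.
\end{theorem}

We begin with a standard covering argument. Let $(R,H)$ be admissible, let $Y$ be a K3
surface with $S_Y=M$, and let $Y\to\overline Y$ be the contraction of $R$. The group
$H$ is the group of characters of $\pi_1(Y\setminus R)$, compatibly with passing to
subdiagrams \cite[Lemma 2]{Xiao}. So a subgroup $J\subset H$ defines a covering of
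$\overline Y$ with the group $\hat J=\Hom(J,\bq/\bz)$, unramified outside the singular
points. The covering surface has Du Val singularities and trivial canonical class. Its
minimal resolution $Y_J$ is a K3 surface or a torus (see \cite[Section 3]{GPP}).

\begin{lemma}\label{lem:cover}
If $Y_J$ is a K3 surface, then the support of $J$, with the code $J$, is a basic coded
diagram, and it is the exceptional locus of $Y\to Y_J/\hat J$. If $Y_J$ is a torus,
then $(R,H)$ is Kummer and $J$ contains a word of weight $6$ or $8$.
\end{lemma}

\begin{proof}
The group $\hat J$ acts symplectically on $Y_J$, and $Y$ is the minimal resolution of
the quotient. If $Y_J$ is a K3 surface, the complement of the exceptional curves of
this resolution has fundamental group $\hat J$, so their induced code is $J$. These
coded diagrams were found for all Abelian symplectic groups in \cite[\S\S 4--6]{Nik2}.
They are the basic diagrams of Table 1.

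If $Y_J$ is a torus, divide it by the translations in $\hat J$. The remaining group is
a non-trivial finite Abelian subgroup of $SL_2(\bc)$, so it is cyclic and has a fixed
point. A generator has only the eigenvalues $\zeta^{\pm1}$ on the lattice of the torus,
so its order $n$ is $2,3,4$ or $6$. Thus $(R,H)=\mathcal K_n$, and $J$ contains the
word $(1,\dots,1)$ of Table 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:codes}]
By Lemma \ref{lem:cover} with $J=H$, an admissible coded diagram is ordinary or Kummer.
Let $(R,H)$ be ordinary or Kummer with $r\le19$. We use Nikulin's criterion
\cite[Theorem 1.12.2]{Nik3} in the following equivalent form. The lattice $M$ embeds
primitively in $L$ if and only if, for each $l$, the radical of the bilinear form on
$M/lM$ has dimension at most $22-r$, and, in the case of equality, the quadratic form
$f(x)=x^2/2$ either is non-zero on the radical or is split modulo the radical. We show
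that this is $(N_l)$.

Let $A$ and $H_l$ be the $l$-parts of $A_R$ and $H$. Over $\bz_l$ we have
$$
R=R^{(l)}\oplus C,\qquad M=R^{(l)}\oplus D,\qquad C^*/C=A,\qquad D/C=H_l .
$$
Here $\rk C=k_l$, and therefore $C\subset lC^*$. Put $V=D/lD$, and let $V_0\subset V$
be the image of $D\cap lC^*$. It has codimension $h_l$. A vector of $V$ orthogonal to
$V_0$ is orthogonal to the image of $C$, so it lies in $V_0$. Hence, {\it if the
bilinear form vanishes on $V_0$, the radical of $V$ lies in $V_0$ and has dimension
$k_l-2h_l$.}

\medskip

Case 1: $l$ is odd and $H_l\cap lA=0$. Then $D\cap lC^*=C$, so $V_0$ is isotropic and
$V$ is split modulo its radical. It remains to note that $R^{(l)}/lR^{(l)}$, when of
even dimension, is split exactly when $(-1)^{(r-k_l)/2}d_l$ is a square.

\medskip

Case 2: $l$ is odd and $H_l\cap lA\ne0$. A word of $lA$ lies on components with
determinant divisible by $l^2$. So $l=3$, $H_3=C_3$, and $R=2\aaa_8+R_1$ or
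$\aaa_{17}+R_1$, with $H_3$ vanishing on $R_1$. These components contribute $\bz/9$
and $0$, respectively, to the $3$-part of $A_M$. So this $3$-part has at most two
generators, and the criterion holds. The condition $(N_3)$ also holds: $r+k_3\le22$,
with equality only for $2\aaa_8+\aaa_2+\aaa_1$, where $(r-k_3)/2=8$ and $d_3=2^8$.

\medskip

Case 3: $l=2$. For every $y\in A$ we have
\begin{equation}\label{rho}
2y^2-\mu(2y)/2\equiv 2\rho\cdot y\pmod 2 .
\end{equation}
It is enough to check this for connected $R$, up to the sign of $y$. For $\aaa_{n-1}$
with $n$ even and $y=j\le n/2$, the two sides are $j$ and $j(n-j)$. For $\ddd_n$, both
are even if $y=v$, and they are $\lfloor n/2\rfloor$ and $n(n-1)/2$ if $y=s,c$. For
$\eee_7$ they are $3$ and $27$.

Words of $H_2\cap 2A$ have weight $0$ or $4$; in the Kummer cases this holds because
they vanish on all components other than $\aaa_3$. So \eqref{rho} gives
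$f(2y)=2\rho\cdot y$ for $2y\in V_0$. Thus $f$ is additive on $V_0$, and the bilinear
form vanishes on $V_0$.

The form $f$ vanishes on the radical if and only if there is $z\in V$ with
$f(x)=x\cdot z$ for all $x\in V_0$. Let $u\in H_2$ be the class of a lift of $z$ to
$D$. The condition says that $\rho-u$ is orthogonal to
$\{y\in A\mid 2y\in H\}$. This group is $(2H_2^\perp)^\perp$, so the condition says
that $u$ is characteristic. Such a $z$ is unique modulo $V_0$. Summing over the cosets
of $V_0$, we get
$$
\sum_{x\in V}(-1)^{f(x)}=|V_0|\,(-1)^{f(z)} .
$$
So the Arf invariant of $V$ modulo its radical is $f(z)=\tilde u^2/2$. The Arf
invariant of $R^{(2)}/2R^{(2)}$ is $(d_2^2-1)/8$. The sum of the two spaces is split
exactly when these invariants agree.
\end{proof}

\section{Classification of degenerations with Abelian groups}\label{sec:degen}

A {\it triple} $(R,H,H_0)$ consists of an admissible coded diagram $(R,H)$ and a
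subgroup $H_0\subset H$ which is one of the groups \eqref{seven} and has only words of
weights $0$ and $4$. The last condition matters only for Kummer diagrams.

Let $(S,G_1)$ be a degeneration with Abelian $G_1$. Take $X$ with $S_X=S$, and let $Y$
be the minimal resolution of $X/G_1$. The lattice $S_Y$ is definite and is generated by
curves over $\bq$. So it is the lattice $M$ of an admissible coded diagram $(R,H)$. Let
$H_0\cong\hat G_1$ be the induced code of the exceptional curves of $Y\to X/G_1$. Then
$X=Y_{H_0}$, and $(R,H,H_0)$ is a triple.

\begin{theorem}\label{th:degen}
This construction is a bijection between isomorphism classes of degenerations with
Abelian groups and isomorphism classes of triples. We have $\rk S=\rk R$, and the
orbits of $G_1$ on $P$ correspond to the vertices of $R$ outside the support of $H_0$.
\end{theorem}

The diagram $P$ is read from the triple as follows. A component $\Delta\subset R$ is
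the resolution graph of a singularity $\bc^2/\Gamma$. Over it there are
$|\ker(H_0\to A_\Delta)|$ singular points, whose local group is the kernel of
$\Gamma\to G_1$. Their type is $\Delta$ if $H_0$ vanishes on $\Delta$. Otherwise it is
given by the last column of Table 2, applied to $H_0$. The lattice $S$ is given by
formula \eqref{glueX} below.

For the proof, let $X$ be any K3 surface with definite Picard lattice and a symplectic
action of a group $G_1$ from \eqref{seven}. Let $\pi:X\dashrightarrow Y$ be the quotient
map, and $N\subset S_Y$ the primitive closure of the exceptional curves. The pull-back
$\pi^*$ identifies $(N)^\perp_{S_Y}\otimes\bq$ with $W=(S_X)^{G_1}\otimes\bq$,
multiplying the form by $|G_1|$. It sends the projections of the non-exceptional curves
of $Y$ to the orbit sums of curves of $X$. Let $X',G_1',Y',W'$ be a second set of such
data, with $G_1'\cong G_1$.

\begin{lemma}\label{lem:descent}
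An isometry $\phi:W\to W'$ extends to an isometry $S_X\to S_{X'}$ taking curves to
curves if and only if it extends to an isometry $S_Y\to S_{Y'}$ taking curves to curves.
\end{lemma}

\begin{proof}
Case 1: $|G_1|=p$ is $2$ or $3$. Put $F=H^2(X,\bz)^{G_1}$ and
$K=N^\perp\subset H^2(Y,\bz)$. The push-forward $\pi_*:H^2(X,\bz)\to K$ satisfies
$\pi^*\pi_*x=\sum_{g\in G_1} gx$, so its image is isometric to $F^*(p)$. This lattice
has determinant of absolute value $2^{14-8}$ or $3^{10-6}$, and so has $K$. Hence
$\pi_*$ identifies $F^*$ with $K(1/p)$, and $F$ with the sublattice $pK^*$. (Compare
\cite{Mor}, \cite{vGS}, \cite{GP1}.)

Put $Q=S_Y\cap K$, and let $\widetilde Q=K^*\cap(Q\otimes\bq)$ be the orthogonal
projection of $S_Y$. By the above, the projection of $S_X$ to $W$ is $Q(1/p)$, and
$S_X\cap W$ is its sublattice $p\widetilde Q$. Therefore
\begin{align}
S_Y&=\{(x,y)\in \widetilde Q\oplus N^*\mid \beta(x)=y \bmod N\},\label{glueY}\\
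S_X&=\{(x,y)\in Q(1/p)\oplus \Omega_p^*\mid \gamma(x)=y\bmod\Omega_p\},\label{glueX}
\end{align}
where $\beta:\widetilde Q/Q\to A_N$ and $\gamma:Q/p\widetilde Q\to A_{\Omega_p}$ are
injective homomorphisms with $q_N(\beta x)=-x^2$ and $q_{\Omega_p}(\gamma x)=-x^2/p$.

The groups $A_N$ and $A_{\Omega_p}$ are non-degenerate quadratic spaces over $\bff_p$.
All their isometries come from $O(N)$ and $O(\Omega_p)$. For $p=2$ this follows from
$O_6^+(2)\cong\SSS_8$ and $O_8^+(2)\cong O(\eee_8)/\{\pm1\}$. For $p=3$, the group
$\{\pm1\}\times\SSS_6$ acts faithfully on $A_N$, and $|O_4^\pm(3)|\le1440$. The group
$O(\Omega_3)$ has order $78382080$ (see \cite[Chapter 4]{CS}) and acts on
$A_{\Omega_3}$ with kernel $C_3$, while $|O_6^\pm(3)|\le 78382080/3$.

By Witt's theorem, $\beta$ and $\gamma$ are thus unique up to $O(N)$ and
$O(\Omega_p)$. So $\phi$ extends to an isometry on either side if and only if it
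respects the pair of lattices $Q\subset\widetilde Q$.

It remains to consider the curves. If an extension on one side takes curves to curves,
then $\phi$ takes orbit sums to orbit sums. A root of $S_X$, or a root of $S_Y$ outside
$N$, is positive exactly when its projection to $W$ is a non-negative combination of
orbit sums. So any extension of $\phi$ preserves the positivity of such roots. On $S_Y$
we also compose the extension with an element of the Weyl group of $N'$, so that
exceptional curves go to exceptional curves. This does not change $\phi$.

\medskip

Case 2: $|G_1|\ge4$. We use induction. Choose a subgroup $C\subset G_1$ of order $2$.
Let $X_1$ be the minimal resolution of $X/C$, and $N_1$ the primitive closure of its
eight exceptional curves. The group $G_1/C$ belongs to \eqref{seven} and acts on $X_1$,
and $Y$ is the resolution of the quotient.

Suppose that $\psi:S_X\to S_{X'}$ extends $\phi$. It identifies the coinvariant
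lattices. As the groups are closed, $g\mapsto g'=\psi g\psi^{-1}$ is an isomorphism
$G_1\to G_1'$. Use it to define $C'$ and $X_1'$. By Case 1, the restriction of $\psi$ to
the $C$-invariants extends to $\psi_1:S_{X_1}\to S_{X_1'}$. For $g\in G_1$, the element
$g^{-1}\psi_1^{-1}g'\psi_1$ of $G(S_{X_1})$ is trivial on $N_1^\perp$ and permutes the
eight curves. Its coinvariant lattice has rank at most $7$, so it is the identity by
\eqref{ranks}. Thus $\psi_1$ respects the spaces of $G_1/C$-invariants. By induction,
its restriction to them extends to $S_Y\to S_{Y'}$. This is an extension of $\phi$.

Conversely, suppose that $\eta:S_Y\to S_{Y'}$ extends $\phi$. It maps $N$ to $N'$, so it
identifies the codes $\hat G_1$ and $\hat G_1'$. Use this to define $C'$. By Lemma
\ref{lem:cover}, the exceptional curves for $G_1/C$ form the support of the subgroup of
$\hat G_1$ annihilating $C$, so $\eta$ respects them. By induction, we get
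$\psi_1:S_{X_1}\to S_{X_1'}$ which extends $\phi$ and takes curves to curves. The eight
exceptional curves of $X_1$ are exactly its curves orthogonal to $W$. So
$\psi_1(N_1)=N_1'$, and Case 1 gives the required extension $S_X\to S_{X'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:degen}]
An isomorphism of degenerations is an isometry $S_X\to S_{X'}$ which respects the curves
and the subspace $W$, because the groups are closed. An isomorphism of triples is an
isometry $S_Y\to S_{Y'}$ with the same properties, because $H_0$ and its support
determine each other. By Lemma \ref{lem:descent}, the map is well defined on isomorphism
classes and injective. By Lemma \ref{lem:cover}, every triple comes from the K3 surface
$X=Y_{H_0}$.
\end{proof}

For $|H_0|=2,3$, formula \eqref{glueX}, with any choice of $\gamma$, constructs $S$ from
the triple. For larger $H_0$ we apply it to each step $J\subset J'$ of a composition
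series of $H_0$. The eight branch curves on $Y_J$ are the curves over those vertices of
the support of $J'$ which are not in the support of $J$.

A {\it subtriple} is a subdiagram $R_1\subset R$ containing the support of $H_0$, with
the induced code and the same $H_0$. Subtriples correspond to $G_1$-invariant subdiagrams
$P_1\subset P$. The degeneration of the subtriple is $([S_{G_1},P_1]_{pr},G_1)$, as one
sees from a general small deformation of $(X,G_1)$ which keeps the curves $P_1$.

\section{Classification of Picard lattices of K3 surfaces}\label{sec:pic}

We now find the maximal degenerations. We start with the trivial group. We say that
$(R,H)$ {\it contains} a coded diagram $(R_1,J)$ if $R_1$ is a subdiagram of $R$ whose
induced code contains $J$.

\begin{theorem}\label{th:forced}
Let $M$ be the lattice of an admissible coded diagram $(R,H)$. Then $G(M)\ne1$ if and only
if $(R,H)$ contains one of the 22 coded diagrams of List 1.

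More precisely, every element of prime order in $G(M)$ has order $2$ or $3$. The
involutions are exactly the permutations which exchange the two halves of a diagram
$2\Phi$ of List 1(a) contained in $(R,H)$ and fix all other vertices. The sets of vertices
moved by elements of order $3$ are exactly the diagrams of List 1(b) contained in $(R,H)$.
\end{theorem}

{\bf List 1.}

(a) The diagrams $2\Phi$ with the code $\{(x,-x)\mid x\in\eee_8/\Phi\}$, where $\Phi$ is
one of the 15 root sublattices of rank $8$ of $\eee_8$ (see \cite{Dyn}). We give
generators of $\eee_8/\Phi$.
$$
\begin{array}{ll|ll}
\eee_8& 0 & \aaa_5+\aaa_2+\aaa_1&(1,1,1)\\
\ddd_8&(s)& 2\ddd_4&(s,s),\ (v,v)\\
\eee_7+\aaa_1&(1,1)& \ddd_6+2\aaa_1&(s,1,0),\ (c,0,1)\\
\aaa_8&(3)& 2\aaa_3+2\aaa_1&(1,1,1,0),\ (0,2,1,1)\\
\eee_6+\aaa_2&(1,1)& \ddd_4+4\aaa_1&(v,1,1,0,0),\ (s,1,0,1,0),\ (0,1,1,1,1)\\
\aaa_7+\aaa_1&(2,1)& 4\aaa_2&(1,1,1,0),\ (1,2,0,1)\\
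\ddd_5+\aaa_3&(s,1)& 8\aaa_1&\text{the extended Hamming code}\\
2\aaa_4&(1,2)&&
\end{array}
$$

(b) The following seven diagrams $3\Phi$. On each of them there is, up to symmetry, just
one ordinary or Kummer code with the indicated group.
$$
\begin{array}{c|ccccccc}
3\Phi&3\aaa_6&6\aaa_3&3\aaa_5+3\aaa_1&3\eee_6&3\ddd_6&3\ddd_4+6\aaa_1&9\aaa_2\\ \hline
H&C_7&(C_4)^2&C_2\times C_6&C_3&(C_2)^2&(C_2)^4&(C_3)^3
\end{array}
$$
Indeed, the first three are basic, the fourth is clear, and the last is $\mathcal K_3$. On
$3\ddd_6$, each component carries four atoms, and each of the three characters is the
repeated label on one component. On $3\ddd_4+6\aaa_1$, the labels of the components
$\ddd_4$ span three pairwise complementary planes in $\hat H$. We can write
$\hat H=\bff_2^2\otimes\bff_2^2$ so that they are the planes $e\otimes\bff_2^2$, $e\neq0$.

\begin{proof}[Proof of Theorem \ref{th:forced}]
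Let $g\in G(M)$ have prime order $p$. Its coinvariant space is spanned by the vectors
$\alpha-g\alpha$, $\alpha\in R$. By \eqref{ranks}, $g$ moves $16,18,20,21$ vertices for
$p=2,3,5,7$ respectively. So $p$ is $2$ or $3$. An automorphism of a tree fixes a vertex or
exchanges two adjacent ones. Hence no component of the subdiagram of moved vertices is
invariant, and this subdiagram consists of $p$ copies of a diagram $\Phi$, permuted
cyclically.

\medskip

Case 1: $p=2$. The vectors $\alpha-g\alpha$, $\alpha\in\Phi$, generate a sublattice
$\Phi(2)$ of finite index in the coinvariant lattice $\eee_8(2)\subset M$. So $(R,H)$
contains a diagram of List 1(a).

Conversely, such a diagram gives a sublattice $E=\{(x,-x)\mid x\in\eee_8\}\cong\eee_8(2)$
of $M$. Let $g$ be $-1$ on $E$ and $1$ on $E^\perp$. For $z\in M^*$ we have
$z-gz\in2E^*=E$, so $g$ preserves $M$ and is trivial on $A_M$. It fixes $\rho$, since
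$\rho\perp E$. Thus $g\in G(M)$. It exchanges the two copies of $\Phi$, and it moves only
16 vertices.

\medskip

Case 2: $p=3$. By Lemma \ref{lem:sub}, we may assume that $R=3\Phi$, where $\rk\Phi=6$.
Let $l\ne3$ be a prime, and let $\delta_l$ be the $l$-part of $\det\Phi$. The $l$-part of
$A_R$ is the orthogonal sum of its invariants and a subgroup $A'_l$ of order $\delta_l^2$.
Put $H_l'=H\cap A_l'$. Then $g$ is trivial on the $l$-part of $A_M=H^\perp/H$ if and only if
\begin{equation}\label{half}
|H'_l|=\delta_l .
\end{equation}
As $g$ has no invariants on $H_l'$, we have $|H'_l|\equiv1\pmod 3$. So Table 1 gives
$\delta_5=1$ and $\delta_2\in\{1,4,16\}$. Of the sixteen diagrams of rank $6$, this excludes
$$
\ddd_5+\aaa_1,\quad \aaa_4+\aaa_2,\quad \aaa_4+2\aaa_1,\quad \aaa_3+\aaa_2+\aaa_1,\quad
\aaa_3+3\aaa_1,\quad 6\aaa_1 .
$$
For $\Phi=\ddd_4+\aaa_2$, $2\aaa_2+2\aaa_1$, $\aaa_2+4\aaa_1$, the group $H'_2$ needs
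$12,12,15$ atoms, while $3\Phi$ can carry only $9,6,12$. There remain the seven diagrams of
List 1(b). On $9\aaa_2$, the condition $(N_3)$ forces $\mathcal K_3$. For $\Phi=\eee_6$ and
$\aaa_5+\aaa_1$, the element $g$ is non-trivial on the $3$-part $(C_3)^3$ of $A_R$, so
$H_3\ne0$. Together with \eqref{half}, this gives the groups in the list. (The diagram
$6\aaa_3$ cannot carry the 15 atoms of $(C_2)^4$.)

Conversely, each of the first six coded diagrams has a symmetry $g$ which permutes three
copies of $\Phi$ cyclically and has no invariants on $H_l$ for $l\ne3$. For $3\eee_6$ this
is clear. In the other cases $g$ is induced by an automorphism of order $3$ of $H$; for
$3\ddd_4+6\aaa_1$ we take it on the first factor of $\bff_2^2\otimes\bff_2^2$. Then
\eqref{half} holds, and the $3$-part of $A_M$ has order at most $3$. So $g\in G(M)$. For
$\mathcal K_3$, we use the translations of the torus by the fixed points of $C_3$. Lemma
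\ref{lem:sub} finishes the proof.
\end{proof}

The entries of List 1(a) with $\Phi=2\aaa_4$, $\aaa_5+\aaa_2+\aaa_1$, $2\aaa_3+2\aaa_1$,
$4\aaa_2$ are the basic diagrams of $C_5$, $C_6$, $C_2\times C_4$, $(C_3)^2$. So Lemma
\ref{lem:cover} gives

\begin{corollary}\label{cor:minus}
Let $(R,H)$ be admissible and ordinary. If $J\subset H$ is isomorphic to $C_5$, $C_6$,
$C_2\times C_4$ or $(C_3)^2$, then $G(M)$ contains an involution which acts as $-1$ on $J$.
\end{corollary}

We come to the main result.

\begin{theorem}\label{th:main}
Isomorphism classes of main parts $S$ of definite Picard lattices of K3 surfaces with
Abelian full symplectic automorphism group $G$ are in bijection with isomorphism classes of
triples $(R,H,H_0)$ such that

(i) none of the symmetries of orders $2$ and $3$ of Theorem \ref{th:forced} preserves $H_0$;

(ii) no subtriple belongs to List 2.

\noindent
Here $G\cong\hat H_0$, the pairs $(R,H)$ are given by Theorem \ref{th:codes}, and $S$ is
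constructed by \eqref{glueX}. The remaining triples give exactly the degenerations whose
full symplectic automorphism group is larger than $\hat H_0$.
\end{theorem}

{\bf List 2.} We underline the components on which $H_0$ is non-zero. The last column is
the diagram of curves on the covering. The code $H$ is any admissible one, except in line 5.
There we require that some non-zero word of $H$ vanishes on the four underlined components
$\aaa_1$.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|l}
&H_0&R&P\\ \hline
1&C_2&\underline{\eee_7+5\aaa_1}+\eee_6&3\eee_6\\
2&C_2&\underline{\aaa_5+5\aaa_1}+4\aaa_2&9\aaa_2\\
3&C_2&\underline{\ddd_6+2\aaa_3+\aaa_1}+\ddd_4+2\aaa_1&3\ddd_4+6\aaa_1\\
4&C_2&\underline{\ddd_{10}+3\aaa_1}+\ddd_6&3\ddd_6\\
5&C_2&\underline{\ddd_5+\aaa_3+4\aaa_1}+\aaa_5+\aaa_1&3\aaa_5+3\aaa_1\\
6&C_3&\underline{\aaa_5+4\aaa_2}+5\aaa_1&16\aaa_1\\
7&C_3&\underline{\eee_6+4\aaa_2}+\ddd_4&4\ddd_4\\
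8&C_3&\underline{6\aaa_2}+2\aaa_3&6\aaa_3\\
9&C_4&\underline{\ddd_5+3\aaa_3+\aaa_1}+2\aaa_2&9\aaa_2
\end{array}
$$
In particular, condition (ii) is empty for $C_1$ and for $(C_2)^a$, $a\ge2$.

\begin{proof}
Let $(S,G_1)$ be the degeneration of a triple, let $X$ and $Y$ be as in Section
\ref{sec:degen}, and put $G=G(S)$. By Theorem \ref{th:degen}, we must show that $G=G_1$ if
and only if (i) and (ii) hold.

A symplectic automorphism of $Y$ lifts to $X=Y_{H_0}$ exactly when it preserves $H_0$. So
$N_G(G_1)/G_1$ is the stabilizer of $H_0$ in $G(M)$, and (i) means that $N_G(G_1)=G_1$. It
remains to prove two statements.

(A) If $N_G(G_1)=G_1\ne G$, then some subtriple belongs to List 2.

(B) If some subtriple belongs to List 2, then $G\ne G_1$.

\medskip

{\it Proof of (A).} The group $G_1$ is a non-trivial Abelian $p$-group equal to its
normalizer. So it is a Sylow subgroup, and by Burnside's theorem it has a normal complement
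$O\ne1$. It normalizes a non-trivial Sylow subgroup of $O$, since the number of these, for
a given prime, is prime to $p$. Let $V$ be a minimal non-trivial $G_1$-invariant subgroup of
the centre of this Sylow subgroup. It is an irreducible $G_1$-module over a field $\bff_l$,
$l\ne p$. Let $B\subset G_1$ be the kernel of the action. Then $G_1/B$ is cyclic,
non-trivial, and acts freely on the non-trivial characters of $V$.

The group $V\rtimes(G_1/B)$ acts on the minimal resolution $X_1$ of $X/B$. Let
$T\subset H^2(X_1,\bc)$ be the orthogonal complement of all curves. The invariants of $G_1/B$
in $T$ come from $R^\perp=S_Y^\perp$. So they are transcendental, and $V$ fixes them. If
$x\in T$ were an eigenvector of $V$ with a non-trivial character, then $\sum_{g\in G_1/B}gx$
would be an invariant of $G_1/B$ not fixed by $V$. Hence {\it $V$ acts trivially on $T$.} By
Lemma \ref{lem:sub} and Theorem \ref{th:forced}, $l$ is $2$ or $3$.

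Suppose that $B\ne1$. Then $p=2$ and $l=3$. As $V$ commutes with $B$, it fixes every word of
the code $\hat B$ on $X_1$. So it preserves the support of a word of order $2$, which has $8$
vertices. But an element of order $3$ of $V$ moves $18$ of the at most $19$ curves of $X_1$,
and cannot preserve a set of $8$ of them. Therefore $B=1$, $X_1=X$, and $(G_1,V)$ is one of
$$
(C_2,\,C_3),\qquad (C_3,\,(C_2)^2),\qquad (C_4,\,(C_3)^2).
$$
Let $P_1\subset P$ be the set of vertices moved by $V$. We show that its subtriple is in
List 2.

\medskip

Case 1: $G_1=\langle\iota\rangle\cong C_2$. The coded diagram $P_1=3\Phi$ belongs to List
1(b). The involution $\iota$ inverts $V$ and induces a symmetry $\sigma$ of $\Phi=P_1/V$. Over
each vertex or component of $\Phi$ preserved by $\sigma$, exactly one of the three is preserved
by $\iota$. If $\sigma$ consists of $e$ transpositions, then $\iota$ has $6+e$ transpositions
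and $12-e$ orbits on $P_1$. By \eqref{ranks} and \eqref{orbits}, $e$ is $1$ or $2$. This
excludes $\Phi=\aaa_6$.

For $\Phi=\eee_6$, $\ddd_6$, $\aaa_5+\aaa_1$ there is only one non-trivial $\sigma$, and Table
2 gives the diagrams of lines 1, 4, 5. We check the extra condition of line 5. Each word of
order $2$ in the code of $3\aaa_5+3\aaa_1$ vanishes on exactly one $\aaa_5$. So $\iota$ moves one
of these words; let $x\in[P_1]_{pr}$ represent it. The vector $\pi_*x$ gives a word of the
subtriple which vanishes on the four underlined $\aaa_1$. This word is non-zero, since
$\pi^*\pi_*x=x+\iota x$ is not in the root lattice $P_1$.

For $\Phi=3\aaa_2$, the symmetry $\sigma$ cannot reverse a component. So it exchanges two
components, and we get line 2.

For $\Phi=\ddd_4+2\aaa_1$, the symmetry $\sigma$ is non-trivial on $\ddd_4$. If it fixes both
$\aaa_1$, we get line 3. Otherwise the subtriple has the diagram
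$\underline{\ddd_6+5\aaa_1}+\ddd_4+3\aaa_1$. By $(N_2)$, its code is $(C_2)^4$. This is
impossible: the labels of $(C_2)^4$ are distinct, and every packet for $\ddd_6$ has a repeated
label.

Finally, let $\Phi=2\aaa_3$. By Corollary \ref{cor:minus} and Lemma \ref{lem:sub}, the group $G$
contains an involution $g$ which preserves $P_1$ and fixes all words of order $2$ in its code
$(C_4)^2$. The group $V$ permutes these three words cyclically, so $g$ does not invert $V$. But
$\iota$ acts on $O$ without non-trivial fixed elements, so it inverts $O$, and so does its
conjugate $g$. This is a contradiction.

\medskip

Case 2: $G_1=C_3$ and $VG_1=\AAA_4$. By \eqref{orbits}, the group $\AAA_4$ has at most three
orbits on $P$. An orbit of length $12,6,4,3,1$ contributes $9,3,3,0,0$ to $\rk S_V=12$. So $P_1$
consists of an orbit of length $12$ and an orbit of length $4$ or $6$. There are no edges inside
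an orbit: otherwise it would have the type $k\aaa_2$, and an involution would exchange adjacent
vertices. The number of edges between the two orbits is a multiple of $12$ and is less than $18$.
Thus $P_1$ is $16\aaa_1$, $4\ddd_4$, $6\aaa_3$ or $18\aaa_1$. The last diagram violates $(N_2)$.
The others give lines 6, 7, 8.

\medskip

Case 3: $G_1=C_4$. Each non-trivial element of $V=(C_3)^2$ moves $18$ vertices and fixes at most
one. As $V$ is Abelian, $P_1$ consists of two free orbits of $V$. The number of edges is $0$ or
$9$, and $18\aaa_1$ is impossible, so $P_1=9\aaa_2$. The group $G_1$ preserves one component and
permutes the other eight freely. By \eqref{orbits}, it has at most five orbits on $P_1$, so it
reverses the invariant component. This gives line 9, and (A) is proved.

\medskip

{\it Proof of (B).} Let $P_1$ be the diagram in the last column of List 2, with its induced code.
By Lemma \ref{lem:sub}, it is enough to find in $G([P_1]_{pr})$ an element of order $3$ for lines
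1--5 and 9, and an involution for lines 6--8. We use Theorem \ref{th:forced}.

Lines 2, 3, 6, 9. The conditions $(N_2)$ and $(N_3)$ leave only one code on each of $9\aaa_2$,
$3\ddd_4+6\aaa_1$ and $16\aaa_1$. The first two are in List 1(b). The third is $\mathcal K_2$,
which contains the entry $\Phi=8\aaa_1$ of List 1(a).

Line 1. The group $G_1$ moves $16$ vertices of $P_1$, so $G_1\subset G([P_1]_{pr})$ by
\eqref{ranks}. Hence $P_1$ contains the entry $\Phi=\eee_6+\aaa_2$ of List 1(a). So the code of
$3\eee_6$ is $C_3$, as in List 1(b).

Line 8. In the same way $G_1\subset G([P_1]_{pr})$. So the code of $6\aaa_3$ is $(C_4)^2$, and
Corollary \ref{cor:minus} applies.

Line 7. The code of $4\ddd_4$ is non-zero by $(N_2)$. A word of weight $4$ is non-zero on all four
components, so the code projects injectively to each of them. The group $G_1$ rotates one
component, so the projections are bijective. This is the entry $\Phi=2\ddd_4$ of List 1(a).

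For each of lines 4 and 5, we show that it contains at most one triple, and that this triple is
realized with $P_1$ from List 1(b). By Theorem \ref{th:degen}, this is sufficient.

Line 5. Here $h_2\ge2$ by $(N_2)$. The diagram $R$ can carry at most twelve atoms $\aaa_1$, two
atoms $\aaa_2$ and two atoms $\aaa_3$. So $H=(C_2)^2$, and all twelve places are used. The character
vanishing on $H_0$ labels the four atoms in $\aaa_5+\aaa_1$. By the extra condition, the four
underlined $\aaa_1$ have a common label. The third character labels $\ddd_5+\aaa_3$. Thus the triple
is unique.

To realize it, take the basic diagram $3\aaa_5+3\aaa_1$, which is admissible by \cite{Nik2}. By
Corollary \ref{cor:minus}, a subgroup $C_6$ of its code gives an involution. It exchanges two
$\aaa_5$, exchanges two $\aaa_1$ and reverses the third $\aaa_5$. The argument in Case 1 shows that
its triple belongs to line 5.

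Line 4. Here $h_2\ge2$, and $R$ can carry at most $13$ atoms, so $H=(C_2)^2$. As $H_0$ vanishes on
$\ddd_6$, this component has only one label. So the components $\ddd_6$, $\ddd_{10}$ and $3\aaa_1$
carry $3$, $6$ and $3$ atoms. One character occurs four times on $\ddd_{10}$, and the other two fill
$\ddd_6$ and $3\aaa_1$. Thus the triple is unique.

To realize it, consider the diagram $\underline{\ddd_{10}+3\aaa_1}+3\aaa_2$ with the code $C_2$. It
is admissible: equality holds in $(N_2)$ and $(N_3)$, there is no characteristic word since
$\mu(\rho)=5/2$, and $(r-k_3)/2=8$, $d_3=2^8$. The double covering has the curves $\ddd_6+6\aaa_2$,
and the involution acts non-trivially on $\ddd_6$. By $(N_3)$, the code of these curves has a
subgroup of order $3$, and by Table 1 there is only one. So the involution lifts to the corresponding
triple covering. We get a K3 surface with the curves $3\ddd_6$ and a symplectic group of order $6$.
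Its elements of order $3$ move $18$ vertices, so the coded diagram $3\ddd_6$ is that of List 1(b).
An involution of this group acts non-trivially on each $\ddd_6$ which it preserves. By Table 2, such
a component takes five of the eight atoms, so there is exactly one. The triple of this involution
therefore belongs to line 4.

This proves (B) and the theorem.
\end{proof}

Most groups of Table 1 do not appear in the answer.

\begin{corollary}\label{cor:codes}
For a triple of Theorem \ref{th:main} which satisfies (i), either $(R,H)$ is Kummer or $H$ is one of
the groups \eqref{seven}.
\end{corollary}

\begin{proof}
If $H=C_7$ or $C_8$, then $(R,H)$ contains the entry $3\aaa_6$ or $2(\aaa_7+\aaa_1)$ of List 1, and
every symmetry preserves $H_0$. For the other groups outside \eqref{seven}, either $H_0$ lies in a
subgroup $J$ of Corollary \ref{cor:minus}, or $H_0$ is the $2$-part of $H=C_2\times C_6$. In both
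cases an involution of that corollary preserves $H_0$.
\end{proof}

We give two examples. On the diagram of line 5 there is a second admissible code $(C_2)^2$, whose
three characters label $\ddd_5+2\aaa_1$, $\aaa_3+2\aaa_1$ and $\aaa_5+\aaa_1$. No symmetry of this
diagram moves $16$ vertices. So it gives a main part with the curves $3\aaa_5+3\aaa_1$ and the full
group $C_2$. Thus the action on the Dynkin diagram does not decide whether a degeneration is maximal.
Next, take the coded diagram of line 4 with $H_0=H=(C_2)^2$. Again (i) holds, and we get a main part
of codimension $7$ with the curves $\aaa_7+2\ddd_4$ and the full group $(C_2)^2$.

A non-Abelian group is $D_6$ or has order at least $8$. Combining our result with the earlier ones,
we obtain the classification with no condition on the group.

\begin{theorem}
Let $S$ be the main part of a definite Picard lattice of a K\"ahlerian K3 surface, and $G$ its full
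symplectic automorphism group. If $G$ is Abelian, then $S$ is the lattice of exactly one triple
satisfying (i) and (ii) of Theorem \ref{th:main}. If not, then $S$ belongs to a line not marked by
$o$ in the tables of \cite{Nik4}, \cite{Nik5}, or it has no roots and is one of the lattices $S_G$ of
\cite{Hash}. All these lattices occur.
\end{theorem}

\section{The group $C_3$}\label{sec:c3}

For $G=C_3$, write $P=P_0+3\Phi$, where $P_0$ is the union of the invariant components. Let $d$ be the
number of components $\ddd_4$ in $P_0$, and let $P_A$ be the union of the other components of $P_0$.
Let $U$ be the hyperbolic plane.

\begin{theorem}\label{th:c3}
There are exactly $159$ main parts with the full symplectic automorphism group $C_3$ and at least one
non-singular rational curve. They correspond bijectively to the pairs $(P_0,\Phi)\ne(0,0)$ of Table 3.
The genus of $S$ is determined by
\begin{gather*}
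S^G=P_A\oplus d\aaa_2\oplus\Phi(3),\qquad \rk S=12+\rk S^G,\\
q_S\oplus (d+\rk\Phi)\,q_{U(3)}\cong q_{S^G}\oplus q_{\Omega_3}.
\end{gather*}
\end{theorem}

\begin{proof}
For $\mathcal K_3$ and $\mathcal K_6$, the triple coverings have the curves $9\aaa_2$ and $16\aaa_1$,
and hence $9$ and $16$ translations. So they are not maximal. By Corollary \ref{cor:codes}, we have
$H=H_0=C_3$. By Table 2,
$$
R=\sum_{i=1}^m\aaa_{3a_i-1}+d\,\eee_6+\Phi,\qquad \sum_{i=1}^m a_i+2d=6,\qquad
P_0=\sum_{i=1}^m\aaa_{a_i-1}+d\,\ddd_4 .
$$
The condition $r\le19$ reads $\rk\Phi\le m+1$.

The only entries of List 1 which $(R,H)$ can contain are $2\aaa_8$, $2(\eee_6+\aaa_2)$ and $3\eee_6$.
The first occurs exactly for $(a_i)=(3,3)$ or $(6)$. One of the other two occurs exactly for $d\ge2$.
So (i) leaves the fourteen diagrams $P_0$ of Table 3. For them $h_3=1$. Condition (ii) removes the
cases $\Phi\supset2\aaa_3$, and the cases $d=1$, $\Phi\supset\ddd_4$. Line 6 of List 2 does not occur,
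as $C_3$ is not an admissible code there.

For $l\ge5$ we have $k_l\le2$, so $(N_l)$ holds.

For $l=3$, put $\Phi'=\Phi+d\aaa_1$. We have $r+k_3-2=16+\rk\Phi'+k_3(\Phi')$ and
$d_3(R)\equiv(-1)^md_3(\Phi)\pmod3$. So $(N_3)$ says that $\rk\Phi'+k_3(\Phi')\le6$, and that
$(-1)^{\rk\Phi'}d_3(\Phi')\equiv1\pmod 3$ in the case of equality. The solutions $\Phi'$ are all
diagrams of rank at most $5$ other than $2\aaa_2+\aaa_1$ and $\aaa_2+3\aaa_1$, and the five diagrams
$\aaa_6$, $\ddd_6$, $2\aaa_3$, $\ddd_4+2\aaa_1$, $6\aaa_1$.

For $l=2$, put $\kappa(\Phi)=(\rk\Phi+k_2(\Phi))/2$. This is the largest number of pairwise
non-adjacent vertices of $\Phi$. Let $2b$ be the number of odd $a_i$. Then
$r+k_2=18-2b+2\kappa(\Phi)$, so the inequality in $(N_2)$ is $\kappa(\Phi)\le b+2$. There is no
characteristic word if $R$ has a component $\aaa_1$, $\aaa_5$ or $\ddd_6$. The only case of equality
without such components is $R=\aaa_{11}+2\aaa_2+\ddd_4$. There $d_2=297\equiv1\pmod 8$ and we can take
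$\tilde u=0$, so $(N_2)$ holds.

These conditions give Table 3. There are $1,1,2,3,6,9$ diagrams of ranks $0,\dots,5$, which gives its
last column. The total is $160$, including the pair $(0,0)$.

It remains to find the genus. As $H=H_0$, we have $M=R+N$. So the projections of the vertices outside
the support form a basis of $\widetilde Q$, and the orbit sums form a basis of
$S^G\cong\widetilde Q(3)$. This gives $S^G$.

Write $A_N=w^\perp/\langle w\rangle$, where $w=e_1+\dots+e_6\in\bff_3^6$. The map $\beta$ of
\eqref{glueY} sends a vertex joining the atoms $i$ and $j$ to $\pm(e_i-e_j)$. These images are
independent, since in all fourteen cases some component of $R$ has a number of atoms prime to $3$. The
other $d+\rk\Phi$ vertices outside the support go to zero. So the gluing group
$\Gamma=Q/3\widetilde Q$ of \eqref{glueX} has dimension $d+\rk\Phi$.

The isotropic subgroup $\Gamma\subset A_{S^G}\oplus A_{\Omega_3}$ projects injectively to
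$A_{\Omega_3}$. Choose a subspace $\Gamma'\subset A_{\Omega_3}$ dual to it. Then $\Gamma\oplus\Gamma'$
is a sum of $d+\rk\Phi$ copies of $q_{U(3)}$, and its orthogonal complement is isomorphic to
$\Gamma^\perp/\Gamma=A_S$. This gives the formula for $q_S$. It determines $q_S$, because cancellation
holds for finite quadratic forms on $3$-groups.
\end{proof}

\section{Tables}\label{sec:tables}

In Tables 1 and 2, characters are taken up to sign. We write $\aaa_0$ and $0$ for the empty diagram.

\begin{center}
{\bf Table 1.} Basic and Kummer coded diagrams.

\smallskip
\begin{tabular}{|c|l|c|}
\hline
$H$& labels & diagram\\ \hline\hline
$C_1$& none & $0$\\ \hline
$(C_2)^a$, $1\le a\le4$& each non-zero character $2^{4-a}$ times & $(16-2^{4-a})\aaa_1$\\ \hline
$C_3$& the non-zero character $6$ times & $6\aaa_2$\\ \hline
$C_4$& order $4$: four times; order $2$: twice & $4\aaa_3+2\aaa_1$\\ \hline
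$C_5$& each non-zero character twice & $4\aaa_4$\\ \hline
$C_6$& each non-zero character twice & $2\aaa_5+2\aaa_2+2\aaa_1$\\ \hline
$C_7$& each non-zero character once & $3\aaa_6$\\ \hline
$C_8$& each non-zero character once & $2\aaa_7+\aaa_3+\aaa_1$\\ \hline
$(C_3)^2$& each non-zero character twice & $8\aaa_2$\\ \hline
$C_2\times C_4$& each character outside $2\hat H$ twice & $4\aaa_3+4\aaa_1$\\ \hline
$C_2\times C_6$& each character of even order once & $3\aaa_5+3\aaa_1$\\ \hline
$(C_4)^2$& each character of order $4$ once & $6\aaa_3$\\ \hline
\end{tabular}

\medskip
\begin{tabular}{|c|c|p{9cm}|}
\hline
& diagram & code\\ \hline\hline
$\mathcal K_2$&$16\aaa_1$& affine functions on $\bff_2^4$\\ \hline
$\mathcal K_3$&$9\aaa_2$& affine functions on $\bff_3^2$\\ \hline
$\mathcal K_4$&$4\aaa_3+6\aaa_1$& generated by $(1,\dots,1)$, $(0,2,0,2;1,1,0,0,1,1)$ and
$(0,0,2,2;0,0,1,1,1,1)$\\ \hline
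$\mathcal K_6$&$\aaa_5+4\aaa_2+5\aaa_1$& generated by $(1,\dots,1)$\\ \hline
\end{tabular}
\end{center}

\begin{center}
{\bf Table 2.} Packets of atoms.

\smallskip
\begin{tabular}{|l|c|l|c|}
\hline
$\Delta$& atoms & labels & diagram over $\Delta$\\ \hline\hline
$\aaa_{an-1}$, $a\ge1$, $n\ge2$& $a\aaa_{n-1}$& all equal &$\aaa_{a-1}$\\ \hline
$\ddd_n$, $n\ge4$& $2\aaa_1$& equal &$\aaa_{2n-5}$\\ \hline
$\ddd_{2a}$, $a\ge3$& $a\aaa_1$& all equal &$\ddd_{a+1}$\\ \hline
$\ddd_{2a}$, $a\ge2$& $(a+1)\aaa_1$& $\chi$, $\chi'$, and $a-1$ times $\chi+\chi'$ &$\aaa_{2a-3}$\\ \hline
$\ddd_{2a+3}$, $a\ge1$& $\aaa_3+a\aaa_1$& $\chi$, and $a$ times $2\chi$ &$\aaa_{2a}$\\ \hline
$\eee_6$& $2\aaa_2$& equal &$\ddd_4$\\ \hline
$\eee_7$& $3\aaa_1$& all equal &$\eee_6$\\ \hline
\end{tabular}
\end{center}

\begin{center}
{\bf Table 3.} Main parts with the full group $C_3$ and the curves $P_0+3\Phi$.

\smallskip
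\begin{tabular}{|c|c|c|p{8.3cm}|c|}
\hline
$P_0$&$m$&$b$& all possible $\Phi$ & number\\ \hline\hline
$0$&6&3& rank $\le5$ except $2\aaa_2+\aaa_1$, $\aaa_2+3\aaa_1$;\newline
also $\aaa_6$, $\ddd_6$, $\ddd_4+2\aaa_1$&23\\ \hline
$\aaa_1$&5&2& rank $\le5$ except $2\aaa_2+\aaa_1$, $\aaa_2+3\aaa_1$, $5\aaa_1$;\newline
also $\aaa_6$, $\ddd_6$&21\\ \hline
$2\aaa_1$&4&1& rank $\le4$ except $4\aaa_1$;\newline
also $\aaa_5$, $\ddd_5$, $\aaa_4+\aaa_1$, $\aaa_3+\aaa_2$&16\\ \hline
$3\aaa_1$&3&0& rank $\le3$ except $3\aaa_1$; also $\aaa_4$, $2\aaa_2$&8\\ \hline
$\aaa_2$&4&2& rank $\le5$ except $2\aaa_2+\aaa_1$, $\aaa_2+3\aaa_1$, $5\aaa_1$&19\\ \hline
$\aaa_2+\aaa_1$&3&1& rank $\le4$ except $4\aaa_1$&12\\ \hline
$\aaa_3$&3&1& rank $\le4$ except $4\aaa_1$&12\\ \hline
$\aaa_3+\aaa_1$&2&0& rank $\le3$ except $3\aaa_1$&6\\ \hline
$\aaa_4$&2&1& rank $\le3$&7\\ \hline
$\ddd_4$&4&2& rank $\le3$; also $\aaa_4$, $\aaa_3+\aaa_1$, $4\aaa_1$&10\\ \hline
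$\ddd_4+\aaa_1$&3&1& rank $\le3$; also $\aaa_4$, $\aaa_3+\aaa_1$&9\\ \hline
$\ddd_4+2\aaa_1$&2&0& rank $\le3$ except $3\aaa_1$&6\\ \hline
$\ddd_4+\aaa_2$&2&1& rank $\le3$&7\\ \hline
$\ddd_4+\aaa_3$&1&0& rank $\le2$&4\\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{Ber} J. Bertin, {\it R\'eseaux de Kummer et surfaces K3}, Invent. Math. 93 (1988), 267--284.

\bibitem{CS} J.H. Conway, N.J.A. Sloane, {\it Sphere packings, lattices and groups}, 3rd ed.,
Springer, 1999.

\bibitem{Deg} A. Degtyarev, {\it Stable symmetries of plane sextics}, arXiv:0802.2336.

\bibitem{Dyn} E.B. Dynkin, {\it Semisimple subalgebras of semisimple Lie algebras}, Mat. Sbornik 30
(1952), 349--462.

\bibitem{Gar} A. Garbagnati, {\it On K3 surface quotients of K3 or Abelian surfaces},
arXiv:1507.03824.

\bibitem{GPP} A. Garbagnati, M. Penegini, A. Perego, {\it Singular symplectic surfaces},
arXiv:2407.21173.

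\bibitem{GP1} A. Garbagnati, Y. Prieto Monta\~nez, {\it Order 3 symplectic automorphisms on K3
surfaces}, arXiv:2102.01207.

\bibitem{GP2} A. Garbagnati, Y. Prieto Monta\~nez, {\it Generalized Shioda--Inose structures of
order 3}, arXiv:2209.10141.

\bibitem{GS} A. Garbagnati, A. Sarti, {\it Symplectic automorphisms of prime order on K3 surfaces},
J. Algebra 318 (2007), 323--350.

\bibitem{vGS} B. van Geemen, A. Sarti, {\it Nikulin involutions on K3 surfaces}, Math. Z. 255 (2007),
731--753.

\bibitem{Hash} K. Hashimoto, {\it Finite symplectic actions on the K3 lattice}, Nagoya Math. J. 206
(2012), 99--153.

\bibitem{Mor} D.R. Morrison, {\it On K3 surfaces with large Picard number}, Invent. Math. 75 (1984),
105--121.

\bibitem{Muk} S. Mukai, {\it Finite groups of automorphisms of K3 surfaces and the Mathieu group},
Invent. Math. 94 (1988), 183--221.

\bibitem{Nik1} V.V. Nikulin, {\it On Kummer surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. 39 (1975),
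278--293.

\bibitem{Nik2} V.V. Nikulin, {\it Finite groups of automorphisms of K\"ahlerian K3 surfaces}, Trudy
Mosk. Mat. Obshch. 38 (1979), 75--137.

\bibitem{Nik3} V.V. Nikulin, {\it Integral symmetric bilinear forms and some of their geometric
applications}, Izv. Akad. Nauk SSSR Ser. Mat. 43 (1979), 111--177.

\bibitem{Nik4} V.V. Nikulin, {\it Classification of Picard lattices of K3 surfaces}, Izv. Math. 82:4
(2018), 752--816; arXiv:1707.05677.

\bibitem{Nik5} V.V. Nikulin, {\it Classification of degenerations and Picard lattices of K\"ahlerian
K3 surfaces with symplectic automorphism group $D_6$}, Izv. Math. 83:6 (2019), 1201--1233.

\bibitem{Nik6} V.V. Nikulin, {\it Classification of degenerations and Picard lattices of K\"ahlerian
K3 surfaces with symplectic automorphism group $C_4$}, Trudy Mat. Inst. Steklova 307 (2019), 148--179.

\bibitem{Nik7} V.V. Nikulin, {\it Classification of degenerations of codimension $\le5$ and their
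Picard lattices for K\"ahlerian K3 surfaces with the symplectic automorphism group $(C_2)^2$}, Trudy
Mat. Inst. Steklova 320 (2023), 189--242; see also arXiv:1804.00991.

\bibitem{Sh} I. Shimada, {\it On normal K3 surfaces}, arXiv:math/0607450.

\bibitem{Xiao} G. Xiao, {\it Galois covers between K3 surfaces}, Ann. Inst. Fourier 46 (1996), 73--88.

\end{thebibliography}

\end{document}
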